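\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\BB}{\mathbb B}
\newcommand{\W}{\mathcal W}\newcommand{\E}{\mathcal E}\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dbar}{\bar\partial}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title{Compact complex manifolds associated to\\ arbitrary Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
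\begin{document}
\maketitle

\section{Introduction}

Is the geometry of a compact quotient of a domain in a flag variety governed by the metric size of the limit set, or only by its topology?

The classical case suggests the second answer. If $\Gamma<\PSL_2\C$ is torsion-free and convex cocompact, the quotient of its domain of discontinuity bounds a compact aspherical $3$-manifold with fundamental group $\Gamma$. The cohomology of the quotient lies in the exact sequence of this pair, and its Euler characteristic is $2\chi(\Gamma)$. The Hausdorff dimension of the limit set plays no role.

To pass to higher rank, let $G$ be a connected complex semisimple group, $\Gamma$ a non-elementary torsion-free hyperbolic group, and $\rho:\Gamma\to G$ an Anosov representation. Let $F=G/P$ be a flag variety of dimension $n$. Extending work of Guichard--Wienhard \cite{GW12}, Kapovich--Leeb--Porti \cite{KLP18} associate to a balanced ideal $I$ in the Weyl group $W$ a compact complex manifold
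\[
\W=\Gamma\backslash\Omega,\qquad \Omega=F-\Lambda .
\]
The limit set $\Lambda$ is a disjoint union, indexed by $\partial\Gamma$, of translates of a union $\Phi$ of Schubert varieties. The cells of $\Phi$ are labeled by $\bar I=I/W_P$. Section~\ref{sec:prelim} recalls the construction.

Dumas and Sanders \cite{DS20} studied $\W$ when $\Gamma=\pi_1S$ is a closed oriented surface group and $G$ is simple. For Anosov deformations of principal Fuchsian representations they computed $H_*(\Omega)$ and proved
\begin{equation}\label{eq:product}
H_*(\W,\Z)\simeq H_*(S,\Z)\otimes H_*(\Omega,\Z).
\end{equation}
Alessandrini--Maloni--Tholozan--Wienhard \cite{AMTW} then proved that $\W$ fibers over $S$, and treated all Anosov deformations of representations factoring through uniform lattices of rank one; see also Hart \cite{Hart}. On the complex-analytic side, Dumas and Sanders showed that $\W$ is not K\"ahler and computed its Picard group and deformations \cite{DS20,DS21}, assuming bounds on the Hausdorff dimension of $\Lambda$. They verified those bounds on an open set containing the principal quasi-Fuchsian representations and, in most types, the Hitchin representations, using \cite{PSW}.

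We make no assumption on Hausdorff dimension, nor on the component of the Anosov locus containing $\rho$. Our first result concerns every $\Gamma$.

\begin{bigthm}\label{thm:A}
With real coefficients there is a long exact sequence
\[
\cdots\to\bigoplus_{w\in\bar I}H^{j-2\ell(w)}(\Gamma)\to H^j(\W)\to
\bigoplus_{w\in\bar I}H_{2n-j-2\ell(w)}(\Gamma)\to\bigoplus_{w\in\bar I}H^{j+1-2\ell(w)}(\Gamma)\to\cdots
\]
In particular $\chi(\W)=\chi(\Gamma)\chi(F)$, and $\Omega$ is non-empty whenever $\chi(\Gamma)\neq0$.
\end{bigthm}

For surface groups we determine the integral homology completely. The answer involves a \emph{twisting class} $\tau_\alpha\in H^1(S,\Z)$ for each simple root $\alpha$ with respect to which $\rho$ is Anosov. It is a characteristic class of the kind introduced in \cite{GW10}, and it is locally constant in $\rho$. Let $r_j$ be the number of elements of $\bar I$ of length $j$.

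\begin{bigthm}\label{thm:B}
Let $\rho:\Gamma=\pi_1S\to G$ be any Anosov representation.
\begin{enumerate}
\item[(i)] $H_*(\Omega,\Z)$ is free abelian and vanishes in odd degrees. Its rank in degree $2j$ is $r_j+r_{n-1-j}$.
\item[(ii)] $H_j(\W,\Z)\simeq\bigoplus_pH_p(\Gamma,H_{j-p}(\Omega,\Z))$, where the action of $\Gamma$ is dual to the one given by the explicit formula \eqref{eq:action}.
\item[(iii)] Formula \eqref{eq:product} holds if and only if $\tau_\alpha=0$ for each simple root $\alpha$ with $s_\alpha I\ne I$.
\end{enumerate}
\end{bigthm}

The twisting classes need not vanish, and we find exactly how far \eqref{eq:product} extends.

\begin{bigthm}\label{thm:C}
Let $G$ be simple and adjoint. Formula \eqref{eq:product} holds for all Anosov representations of closed oriented surface groups in $G$, and all balanced ideals, if and only if $G$ is not of type $A_k$ $(k\ge2)$, $D_{2k+1}$ $(k\geq2)$ or $E_6$. Moreover, in genus three the space of Borel Anosov representations in $\SL_3\C$ has infinitely many components.
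\end{bigthm}

Turning to complex geometry, we settle the K\"ahler question for simple groups. A compact complex manifold is \emph{Fujiki} if it is bimeromorphic to a K\"ahler manifold. This includes the Moishezon manifolds; \cite{DS20} left open whether these occur among the quotients.

\begin{bigthm}\label{thm:D}
Let $G$ be simple and adjoint, of rank at least two. No component of $\W$ is Fujiki, unless $G\simeq\PSL_{m+1}\C$ and $\rho(\Gamma)$ is a cocompact lattice in a conjugate of $\PU(m,1)$. In that case $F$ is the full flag variety and $\W$ has $m+1$ components. Two of them are projective, and the others are not Fujiki.
\end{bigthm}

This is deduced from a statement that does not mention the Anosov condition.

\begin{bigthm}\label{thm:E}
Let $G$ be simple and adjoint, of rank at least two. Let $\Gamma_0<G$ be a non-trivial torsion-free group with no non-trivial solvable normal subgroup, acting properly discontinuously and cocompactly on a connected open set $\Omega_0\subset G/P$. The following are equivalent:
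\begin{enumerate}
\item[(i)] $\Gamma_0\backslash\Omega_0$ is Fujiki;
\item[(ii)] $\Gamma_0\backslash\Omega_0$ is projective;
\item[(iii)] for some parabolic $Q\supset P$, the set $\Omega_0$ is the preimage of a bounded symmetric domain, Borel embedded in its compact dual $G/Q$.
\end{enumerate}
\end{bigthm}

The closest earlier results are the theorem of Carlson--Toledo on non-classical flag domains \cite{CT} and McKay's classification of parabolic geometries on projective varieties \cite{McK17,McK25}. Our proof reduces to the case treated in \cite{McK17}, by means of theorems of Ivashkovich and Campana--Claudon--Eyssidieux.

The holomorphic computations of \cite{DS20,DS21}, like those of L\'arusson for Schottky groups \cite{Lar}, use extension theorems of Shiffman and Harvey \cite{Shi,Har}, which require a small Hausdorff dimension. We replace them with the following.

\begin{bigthm}\label{thm:F}
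Let $F$ be a projective manifold and $\Lambda\subset F$ a compact set. Let $\pi:\Lambda\to K$ be a continuous surjection onto a compact metrizable space of covering dimension $d$, whose fibers are algebraic subsets of codimension at least $c$. Put
\[
k=\begin{cases}c-d&\text{if $K$ is a closed topological manifold and $d\ge1$,}\\ c-d-1&\text{otherwise.}\end{cases}
\]
Then for every holomorphic vector bundle $E$ on $F$, the restriction $H^i(F,E)\to H^i(F-\Lambda,E)$ is an isomorphism for $i<k$.
\end{bigthm}

For a circle this gives $i\le c-2$, the classical range for removing a single fiber. In the Anosov setting we take $K=\partial\Gamma$ and $c=\operatorname{codim}\Phi$, and define $k$ accordingly.

\begin{bigthm}\label{thm:G}
Let $\rho:\Gamma\to G$ be any Anosov representation.
\begin{enumerate}
\item[(i)] If $E$ is a $\Gamma$-equivariant bundle on $F$ with cohomology only in degree $q$, then the induced bundle on $\W$ satisfies $H^i(\W,E)\simeq H^{i-q}(\Gamma,H^q(F,E))$ for $i<k$.
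\item[(ii)] If $k\ge1$, then $\W$ is connected, and every holomorphic map from $\W$ to a Riemann surface other than $\PP^1$ is constant.
\item[(iii)] If $k\geq2$, there is an exact sequence
\[
1\to\Hom(\Gamma,\C^*)\to\Pic(\W)\to\Pic(F)\to H^2(\Gamma,\C^*),
\]
whose last map is trivial if $\rho$ lifts to the universal cover of $G$. Also $H^1(\W,T\W)\simeq H^1(\Gamma,H^0(F,TF))$. The field of meromorphic functions on $\W$ is the field of rational functions on $F$ invariant under the Zariski closure of $\rho(\Gamma)$.
\end{enumerate}
For free groups and surface groups, $k\ge1$ if $G$ has no factor of type $A_1$, and $k\ge2$ if it has no factor of type $A_1,A_2,A_3$ or $B_2$.
\end{bigthm}

Thus the description of the Picard group in \cite[Theorem H]{DS20} holds on the whole quasi-Hitchin component, where every representation lifts. Also, when $k\geq2$, a Zariski dense representation gives a manifold with no non-constant meromorphic function. This is the generic behavior predicted in \cite[\S1.1]{DS20}.

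\subsection{The remaining restrictions}
We do not compute the connecting map in Theorem~\ref{thm:A} for general $\Gamma$, and we do not claim that $\W$ is always a fiber bundle. For free groups and surface groups, Theorem~\ref{thm:F} gives all the degrees that a bound on the Hausdorff dimension of the limit curve could give. For other groups we do not know the optimal range, and such a bound can give more. Our exclusion of four small types is the same as in \cite{DS20}.

\subsection{An illustrative example}
Let $G=\PSL_3\C$, let $F$ be the full flag variety, and let $S$ have genus three. There is one balanced ideal. By Theorem~\ref{thm:B}, the Betti numbers of $\W$ are
\[
(1,6,5,24,5,6,1)\ \text{ if }\tau=0,\qquad (1,6,3,20,3,6,1)\ \text{ if }\tau\ne0 .
\]
Principal Fuchsian representations give the first list, and the representation of Section~\ref{sec:sl3} gives the second. By Theorem~\ref{thm:D}, none of these threefolds is K\"ahler or Moishezon.

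\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:top} proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:cx}, which can be read independently of Section~\ref{sec:top}, proves Theorems~\ref{thm:D}--\ref{thm:G}. Section~\ref{sec:ex} constructs the examples needed for Theorem~\ref{thm:C}.

\section{Anosov representations and their domains}\label{sec:prelim}

Fix a Borel subgroup $B<G$ contained in $P$. Let $s_\alpha\in W$ be the simple reflections, $w_0$ the longest element, and $\iota=-w_0$ the opposition involution. Let $\Theta$ be a non-empty $\iota$-invariant set of simple roots. The corresponding parabolic $P_A\supset B$ has Weyl group $W_A=\langle s_\alpha:\alpha\notin\Theta\rangle$. Put $X=G/P_A$.

The representation $\rho$ is \emph{$P_A$-Anosov} if each $\alpha\in\Theta$, evaluated on the Cartan projection of $\rho(\gamma)$, grows at least linearly in the word length of $\gamma$. (See \cite{BPS} for the equivalence with other definitions.) Such a representation is faithful, and we often identify $\Gamma$ with its image. It has a continuous equivariant limit map $\xi:\partial\Gamma\to X$. This map sends distinct points to opposite flags and attracting fixed points to attracting fixed points, and it depends continuously on $\rho$ \cite{GW12}.

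Throughout, $I\subset W$ is downward closed for the Bruhat order, invariant under $W_A$ on the left and $W_P$ on the right, and \emph{balanced}: $W=I\sqcup w_0I$. For $w\in W/W_P$ let $X_w\subset F$ be the Schubert variety, of dimension $\ell(w)$. Then $\ell(w_0w)=n-\ell(w)$. The set $\Phi=\bigcup_{w\in\bar I}X_w$ is $P_A$-invariant. For $x\in\partial\Gamma$ put $\Phi_x=g\Phi$, where $\xi(x)=gP_A$, and let $\Lambda=\bigcup_x\Phi_x$. We use three facts from \cite{KLP18}.
\begin{enumerate}
\item[(K1)] The sets $\Phi_x$ are disjoint and define a continuous map $\pi:\Lambda\to\partial\Gamma$. A continuous lift $g:U\to G$ of $\xi|_U$ gives a homeomorphism $U\times\Phi\to\pi^{-1}(U)$, $(x,y)\mapsto g(x)y$.
\item[(K2)] $\Gamma$ acts freely, properly discontinuously and cocompactly on $\Omega=F-\Lambda$.
\item[(K3)] If $\gamma\neq1$ has fixed points $\gamma^\pm\in\partial\Gamma$, the translates of a compact subset of $\Omega$ by powers of $\gamma$ accumulate only on $\Phi_{\gamma^+}\cup\Phi_{\gamma^-}$.
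\end{enumerate}
By \cite[Theorem 4.1]{DS20}, the codimension $c$ of $\Phi$ satisfies
\begin{equation}\label{eq:codim}
\begin{aligned}
c&\ge2\ \text{ if $G$ has no factor of type }A_1,\\
c&\ge3\ \text{ if $G$ has no factor of type }A_1,A_2,A_3,B_2 .
\end{aligned}
\end{equation}
Finally, a suitable Rips complex $R$ of $\Gamma$ is contractible and has a free cocompact $\Gamma$-action. By Bestvina--Mess \cite{BM}, $R\cup\partial\Gamma$ is compact and contractible, and $\dim\partial\Gamma=\operatorname{cd}\Gamma-1$.

\section{Topology}\label{sec:top}

\subsection{The exact sequence}
We compare the pair $(F,\Lambda)$ with the pair $(R\cup\partial\Gamma,\partial\Gamma)$. The sequence of the latter pair is analogous to the Gysin sequence of Emerson--Meyer \cite{EM}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $M$ be an open regular neighborhood of a finite $K(\Gamma,1)$ in $\R^N$. For a locally compact $\Gamma$-space $Z$, consider the bundle
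\[
q:Z_M=\Gamma\backslash(\widetilde M\times Z)\to M,
\]
and put $\CC(Z)=Rq_!\R$ in the derived category of sheaves on $M$. Write $h^j(\,\cdot\,)=H_c^{N+j}(M,\,\cdot\,)$. Poincar\'e duality gives $h^j(\R_M)=H_{-j}(\Gamma)$.

If the action on $Z$ is free, proper and cocompact, then $Z_M\to\Gamma\backslash Z$ is a bundle with fiber $\widetilde M$. The compactly supported cohomology of $\widetilde M$ is a trivial module $\R$ in degree $N$, so $h^j(\CC(Z))=H^j(\Gamma\backslash Z)$. In particular
\[
h^j(\CC(\Omega))=H^j(\W),\qquad h^j(\CC(R))=H^j(\Gamma).
\]
Since $R\cup\partial\Gamma$ is compact and contractible, we have distinguished triangles
\[
\CC(\Omega)\to\CC(F)\to\CC(\Lambda),\qquad \CC(R)\to\R_M\to\CC(\partial\Gamma).
\]

The ring $H^*(F,\R)$ is generated by Chern classes of homogeneous bundles. Hence there are classes $\sigma_w\in H^{2\ell(w)}(F_M)$, for $w\in W/W_P$, that restrict on each fiber to the basis dual to the $[X_w]$. Those with $w\in\bar I$ restrict to a basis of the cohomology of each $\Phi_x$. Apply the Leray--Hirsch argument to the proper maps $F_M\to M$ and $\Lambda_M\to(\partial\Gamma)_M$. Multiplication by the $\sigma_w$ gives isomorphisms
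\[
\bigoplus_{w\in W/W_P}\R_M[-2\ell(w)]\simeq\CC(F),\qquad
\bigoplus_{w\in\bar I}\CC(\partial\Gamma)[-2\ell(w)]\simeq\CC(\Lambda).
\]
Under these, the composite $\bigoplus_{w\in\bar I}\R_M[-2\ell(w)]\to\CC(F)\to\CC(\Lambda)$ is a sum of shifts of the map $\R_M\to\CC(\partial\Gamma)$. The octahedral axiom for this composite gives a distinguished triangle
\[
\bigoplus_{w\in\bar I}\CC(R)[-2\ell(w)]\to\CC(\Omega)\to\bigoplus_{v\notin\bar I}\R_M[-2\ell(v)].
\]
Apply $h^j$ and write $v=w_0w$ with $w\in\bar I$. This is the required sequence. Taking Euler characteristics gives $\chi(\W)=2|\bar I|\chi(\Gamma)=\chi(F)\chi(\Gamma)$.
\end{proof}

\subsection{The twisting class}
Now let $\Gamma=\pi_1S$, and let $C=\xi(\partial\Gamma)\subset X$ be the oriented limit circle. Coefficients are integral from here on. After a conjugation we may assume $eP_A\in C$. Since $X$ is simply connected, there is an exact sequence
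\[
0\to H_2(X)\to H_2(X,C)\to H_1(C)\to0,
\]
and $H_2(X,C)=\pi_2(X,C)$ by the five lemma. The group $\Gamma$ acts trivially on the outer terms. A basis of $H_2(X)$ is given by the Schubert curves $Y_\alpha\simeq P_\alpha/B$, $\alpha\in\Theta$, where $P_\alpha$ is the minimal parabolic of $\alpha$. Choose $\delta\in H_2(X,C)$ with boundary $[C]$, and define
\[
\gamma\delta-\delta=\sum_{\alpha\in\Theta}\tau_\alpha(\gamma)[Y_\alpha].
\]
Each $\tau_\alpha:\Gamma\to\Z$ is a homomorphism, independent of $\delta$.

Here is a second description. Let $V_\alpha$ be the fundamental representation of the universal cover of $G$ associated to $\alpha\in\Theta$. The map $X\to\PP(V_\alpha)$ has degree one on $Y_\alpha$ and degree zero on the other $Y_\beta$. A disk bounding $C$ trivializes the tautological bundle over $C$ up to homotopy, and adding $[Y_\alpha]$ changes the trivialization by one twist. Thus, if $v:\partial\Gamma\to V_\alpha-\{0\}$ is any continuous lift of $\xi$, then with a fixed sign
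\begin{equation}\label{eq:cocycle}
\tau_\alpha(\gamma)=\pm\deg\kappa_\gamma,\qquad\text{where }\ \rho(\gamma)v(x)=\kappa_\gamma(x)\,v(\gamma x).
\end{equation}
Here $\kappa_\gamma:\partial\Gamma\to\C^*$, and any lift of $\rho(\gamma)$ may be used. It follows that $\tau_\alpha$ is locally constant in $\rho$.

\begin{lem}\label{lem:antisym}
We have $\tau_{\iota\alpha}=-\tau_\alpha$. In particular $\tau_\alpha=0$ if $\iota\alpha=\alpha$.
\end{lem}
\begin{proof}
Choose lifts $v$ and $v^*$ in $V_\alpha$ and $V_{\iota\alpha}=V_\alpha^*$, with cocycles $\kappa$ and $\kappa^*$. Since distinct limit flags are opposite, the function $f(x,y)=\langle v^*(y),v(x)\rangle$ has no zero on the annulus $\{x\ne y\}$. It satisfies
\[
f(x,y)=\kappa_\gamma(x)\kappa^*_\gamma(y)f(\gamma x,\gamma y).
\]
The core circle of the annulus has degree one over each factor, and $\gamma$ preserves its homology class. Hence $\deg\kappa_\gamma+\deg\kappa_\gamma^*=0$.
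\end{proof}

By \eqref{eq:cocycle} and the case $G=\PSL_2\C$ of the lemma, all $\tau_\alpha$ vanish for principal Fuchsian representations, and so for their Anosov deformations.

\subsection{Homology for surface groups}
As in \cite[\S5]{DS20}, we use duality for the pair $(F,\Lambda)$. The new point is to follow the action of $\Gamma$.

\begin{prop}\label{prop:action}
The group $H^*(\Omega)$ has a basis consisting of invariant classes $a_v$ of degree $2n-2\ell(v)$, for $v\notin\bar I$, and classes $b_w$ of degree $2n-2-2\ell(w)$, for $w\in\bar I$, such that
\begin{equation}\label{eq:action}
\gamma b_w=b_w+\sum_{\alpha\in\Theta,\ s_\alpha w\notin\bar I}\tau_\alpha(\gamma)\,a_{s_\alpha w}.
\end{equation}
The group $H_*(\Omega)$ is the dual module.
\end{prop}

\begin{proof}
A disk $\epsilon:(D^2,S^1)\to(X,C)$ lifts to a map $g:D^2\to G$. The lift defines
\[
\Psi_\epsilon:(D^2,S^1)\times\Phi\to(F,\Lambda),\qquad(t,y)\mapsto g(t)y .
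\]
Two lifts differ by a map from $D^2$ to the connected group $P_A$, which preserves $\Phi$. Therefore the class $\epsilon*w=(\Psi_\epsilon)_*[D^2\times X_w]$ depends only on the homotopy class of $\epsilon$. It is additive and $\Gamma$-equivariant in $\epsilon\in\pi_2(X,C)$.

Represent $\delta$ by a disk whose boundary map is a homeomorphism onto $C$. By (K1), $\Psi_\delta$ identifies $S^1\times\Phi$ with $\Lambda$. The even homology of $\Lambda$ therefore injects into $H_*(F)$, with image spanned by the $[X_w]$, $w\in\bar I$. The odd homology has the basis $[S^1\times X_w]$. The exact sequence of the pair now shows that $H_*(F,\Lambda)$ is free, with basis
\[
a_v=[X_v]\quad(v\notin\bar I),\qquad b_w=\delta*w\quad(w\in\bar I).
\]
The $a_v$ are invariant since $G$ is connected, and
\[
\gamma b_w-b_w=\sum_{\alpha\in\Theta}\tau_\alpha(\gamma)\,[Y_\alpha]*w.
\]

A disk representing $Y_\alpha$ lifts to $P_\alpha$ with its boundary in $B$. Hence $[Y_\alpha]*w$ is the image of the fundamental class of $P_\alpha\times_BX_w$. If $s_\alpha w>w$, this variety maps birationally onto $X_{s_\alpha w}$. Otherwise its image is $X_w$, of smaller dimension. So $[Y_\alpha]*w=a_{s_\alpha w}$ if $s_\alpha w\notin\bar I$, and it is zero otherwise.

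Since $\Lambda$ is compact and locally contractible, Lefschetz duality gives equivariant isomorphisms $H^j(\Omega)\simeq H_{2n-j}(F,\Lambda)$ and $H_j(\Omega)\simeq H^{2n-j}(F,\Lambda)$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (i) follows by counting the basis elements in each degree.

In the spectral sequence of the covering $\Omega\to\W$, the term $H_p(\Gamma,H_q(\Omega))$ vanishes unless $p\le2$ and $q$ is even. Thus all differentials vanish. The only extensions have quotient $H_2(\Gamma,H_q(\Omega))\simeq H_q(\Omega)^\Gamma$, which is free, so they split. This proves (ii).

If $\Gamma$ acts trivially on $H_*(\Omega)$, then (ii) gives \eqref{eq:product}. If not, both the invariants and the coinvariants have smaller rank than $H_*(\Omega)$. The sum of the even Betti numbers of $\W$ is then smaller than \eqref{eq:product} predicts.

For fixed $w$, the cosets $s_\alpha w\ne w$ are distinct for distinct $\alpha$. Indeed, if $\lambda$ is a weight with stabilizer $W_P$, then $s_\alpha w\lambda-w\lambda$ is a non-zero multiple of $\alpha$. So \eqref{eq:action} is the trivial action exactly when $\tau_\alpha=0$ for all $\alpha$ with $s_\alpha I\ne I$. (Such roots lie in $\Theta$.) This proves (iii).
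\end{proof}

\section{Complex geometry}\label{sec:cx}

\subsection{Pseudoconvexity}
We begin with two lemmas that are essentially known. The first is due to Carlson--Harvey \cite{CH} and Ivashkovich \cite{Iva} for domains in Stein manifolds. The second is a weak form of a theorem of Hirschowitz \cite{Hir}. We include proofs of the forms we need.

\begin{lem}\label{lem:psc}
If a connected open set $\Omega_0\subset F$ admits a holomorphic covering map $p$ onto a Fujiki manifold, then $\Omega_0$ is locally pseudoconvex.
\end{lem}

\begin{proof}
Let $\varphi:\Delta^n\to F$ be an embedded polydisk that maps a Hartogs figure into $\Omega_0$. By \cite{DG}, it suffices to prove $\varphi(\Delta^n)\subset\Omega_0$. Let $U$ be the component of $\varphi^{-1}(\Omega_0)$ containing the figure.

Ivashkovich's theorem \cite{Iva} states that a meromorphic map from a Hartogs figure to a compact K\"ahler manifold extends meromorphically to the polydisk. The same follows for Fujiki targets. So there are a modification $\nu:\Delta'\to\Delta^n$, with $\Delta'$ smooth, and a holomorphic map $f$ on $\Delta'$ that equals $p\varphi\nu$ on $U'=\nu^{-1}(U)$.

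Suppose that $U'$ has a boundary point in $\Delta'$. Take a connected neighborhood $N$ of this point such that $f(N)$ is relatively compact in an evenly covered ball. A component $N_0$ of $N\cap U'$ is mapped by $\varphi\nu$ into a single sheet, hence into a compact subset of $\Omega_0$. Therefore $N_0$ is closed in $N$, so $N_0=N$. This is a contradiction, and $U=\Delta^n$.
\end{proof}

\begin{lem}\label{lem:drop}
A connected locally pseudoconvex open set $\Omega_0\subset G/P$ is the preimage of an open set $D\subset G/Q$, for a parabolic $Q\supset P$, such that $D$ contains no compact analytic subset of positive dimension. If $\Omega_0$ is invariant under a subgroup of $G$, so is $D$.
\end{lem}

\begin{proof}
Let $\widetilde\Omega\subset G$ be the preimage of $\Omega_0$. It is connected and locally pseudoconvex. The group $Q=\{q:\widetilde\Omega q=\widetilde\Omega\}$ contains $P$, so it is parabolic or equal to $G$. Put $D=\widetilde\Omega/Q$. For a unit vector $v\in\mathfrak g$ and $y\in D$, let
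\[
r_v(y)=\sup\{r:\exp(tv)y\in D\text{ for all }t\in\C\text{ with }|t|<r\}.
\]
The set $\{(g,t):\exp(tv)g\in\widetilde\Omega\}$ is locally pseudoconvex. By Hartogs' theorem, $-\log r_v$ is plurisubharmonic or identically $-\infty$. Thus $r=\inf_vr_v$ is constant on every compact connected analytic subset of $D$. It is also locally bounded below by a positive constant.

Let $Y$ be such a subset, and let $y=aQ\in Y$. The set $A=\{g:gy\in D\}=\widetilde\Omega a^{-1}$ is connected, and $A'=\{g:gY\subset D\}$ is a non-empty open subset of $A$. Suppose that $g_j\in A'$ converges to $g\in A$. Then $r$ is bounded below at the points $g_jy$, hence on the sets $g_jY$. Since $gg_j^{-1}\to1$, we get $g\in A'$. Thus $A=A'$.

It follows that $\widetilde\Omega a^{-1}=\widetilde\Omega b^{-1}$ for any two points $aQ,bQ$ of $Y$. So $a^{-1}b\in Q$, and $Y$ is a point.
\end{proof}

\subsection{K\"ahler and Fujiki quotients}
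We use the following published results.
\begin{enumerate}
\item[(F1)] Let $M$ be compact K\"ahler, and consider a representation of $\pi_1M$ with torsion-free image that is Zariski dense in a semisimple group. Its Shafarevich morphism exists and has as target a projective variety of general type \cite[Th\'eor\`eme 1]{CCE}. This morphism has connected fibers, and it contracts exactly the connected subvarieties whose fundamental group has finite image.
\item[(F2)] A Moishezon manifold without rational curves is projective \cite[Corollary 1.4.6]{BCHM}. If it is of general type, its canonical bundle is ample, by the cone and base point free theorems and \cite{Kaw}.
\item[(F3)] Let $G$ be simple and adjoint, and let $G/Q$ have dimension at least two, with the unipotent radical of $Q$ abelian. On a compact manifold with ample canonical bundle, every holomorphic $(G,G/Q)$-structure develops the universal cover isomorphically onto a Borel embedded bounded symmetric domain. This is the flat case of \cite[Theorem 1]{McK17}, which builds on \cite{KO,Kli}.
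\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
If (iii) holds, then $\Gamma_0\backslash\Omega_0$ is a bundle of flag varieties over a compact quotient of a bounded symmetric domain. The base is projective and the anticanonical bundle is relatively ample, so (ii) holds. Clearly (ii) implies (i).

Assume (i), and take $D\subset G/Q$ from Lemmas~\ref{lem:psc} and~\ref{lem:drop}. The map $\Omega_0\to D$ is proper. So $\Gamma_0$ acts properly discontinuously and cocompactly on $D$, and freely because it is torsion-free. In particular $Q\ne G$. The manifold $M=\Gamma_0\backslash D$ is a holomorphic image of a Fujiki manifold, hence is Fujiki.

We first show that $K_M$ is ample. The group $\Gamma_0$ meets the solvable radical of its Zariski closure trivially. After passing to a subgroup of finite index, it therefore embeds as a Zariski dense subgroup of a semisimple group. Apply (F1) to a K\"ahler modification of $M$ and this representation. If a positive-dimensional subvariety of $M$ had fundamental group with finite image in $\Gamma_0$, the image would be trivial and the subvariety would lift to $D$. This is impossible. So the Shafarevich morphism is bimeromorphic, and $M$ is of general type. Rational curves in $M$ would also lift to $D$. By (F2), $K_M$ is ample.

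Next we show that the unipotent radical of $Q$ is abelian. Suppose not. In the grading of $\mathfrak g$ defined by $Q$, the subspace $\mathfrak g_{-1}$ then defines a proper non-integrable homogeneous subbundle $E$ of $T=T(G/Q)$. The variety $G/Q$ is K\"ahler--Einstein. A subbundle of $T$ thus has slope at most that of $T$ with respect to $-K_{G/Q}$, and equality would make it parallel, hence integrable. So $\mu(E)<\mu(T)$.

The $(G,G/Q)$-structure gives $M$ a principal $Q$-bundle whose associated $G$-bundle is flat. Its characteristic homomorphism $H^*(BQ,\R)\to H^*(M,\R)$ kills $H^{>0}(BG,\R)$, so it factors through $H^*(G/Q,\R)$. Consequently there is a constant $b$ such that, for every homogeneous bundle, the $K_M$-degree of the induced bundle on $M$ is $b$ times its $(-K_{G/Q})$-degree. The tangent bundle shows that $b<0$. Thus $\mu(E_M)>\mu(TM)$. But $M$ is K\"ahler--Einstein by the Aubin--Yau theorem, so $TM$ is semistable. This is a contradiction.

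As $G$ has rank at least two, $\dim G/Q\ge2$. Now (F3) applies. The image of the developing map of $M$ is $D$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\Omega_0$ be a component of $\Omega$ with stabilizer $\Gamma_0$, and suppose that $\Gamma_0\backslash\Omega_0$ is Fujiki. Since $\Omega_0$ is not compact, $\Gamma_0\ne1$.

Suppose that $\Gamma_0=\langle\gamma\rangle$ is cyclic. By cocompactness and (K3), the boundary of $\Omega_0$ lies in $\Phi_{\gamma^+}\cup\Phi_{\gamma^-}$. This set has codimension at least two by \eqref{eq:codim}, contradicting Lemma~\ref{lem:psc}. So $\Gamma_0$ is a non-cyclic subgroup of a torsion-free hyperbolic group, and it has no non-trivial solvable normal subgroup.

By Theorem~\ref{thm:E}, $\Gamma_0$ is a cocompact lattice in the automorphism group of an irreducible bounded symmetric domain. Cocompact lattices of higher rank contain $\Z^2$, so this domain is a ball. Thus $G=\PSL_{m+1}\C$ with $m\ge2$, and we may assume $\Gamma_0<\PU(m,1)$.

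The simple roots other than $\alpha_1$ and $\alpha_m$ vanish on the Cartan projection of $\PU(m,1)$. So $\Theta=\{\alpha_1,\alpha_m\}$, and $X$ is the variety of pairs of a line and a hyperplane containing it. Attracting fixed points of $\Gamma_0$ are dense in
\[
\Sigma=\{(L,L^\perp):L\text{ a null line}\},
\]
so $\Sigma\subset\xi(\partial\Gamma)$. No flag $(L',H')$ is opposite to all points of $\Sigma$. Indeed, $H'$ would contain no null line, so $L'\subset H'$ would be positive. Then $L'^\perp$ would contain a null line $L$, giving $L'\subset L^\perp$. Therefore $\xi(\partial\Gamma)=\Sigma$. It follows that $\Gamma$ preserves the null sphere in $\PP^m$, so $\Gamma$ is a cocompact lattice in $\PU(m,1)$.

Now let $\Gamma$ be any such lattice. As above, $\Theta=\{\alpha_1,\alpha_m\}$ and the limit flags form $\Sigma$. Identify $W$ with $S_{m+1}$, and let $t$ be the transposition of $1$ and $m+1$. If $w^{-1}(1)>w^{-1}(m+1)$, then $tw<w$ and $tw\in W_Aw_0w$. So $w\in I$ would imply $w_0w\in I$, which is impossible. Counting elements gives
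\[
I=\{w:w^{-1}(1)<w^{-1}(m+1)\}.
\]
This set is not right-invariant under any simple reflection, so $P=B$.

The thickening of $(L,L^\perp)$ consists of the full flags $(F_j)$ with $L\subset F_j\subset L^\perp$ for some $j$. Hence $\Omega$ is the set of flags all of whose members are non-degenerate. It has $m+1$ components, each a $\PU(m,1)$-orbit, indexed by the first $j$ for which $F_j$ contains a negative vector. The components $j=1$ and $j=m+1$ are the preimages of the invariant balls in $\PP^m$ and in its dual, and their quotients are projective. We showed that any Fujiki component comes from a $\Gamma$-invariant ball in one of these two spaces. Such a ball is determined by the limit set, so there are no other Fujiki components.
\end{proof}

\subsection{Extension across the limit set}
Duality reduces Theorem~\ref{thm:F} to a question about the cohomology of $\Lambda$. In the last degree of the range there is a possible residue. We show that it vanishes by moving it from one fiber of $\pi$ to another and then separating the two fibers by Runge approximation.

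\begin{proof}[Proof of Theorem~\ref{thm:F}]
Put $n=\dim F$, $m=n-c$, $\Omega=F-\Lambda$ and $\E=\OO(E^*\otimes K_F)$. For $U\subset K$ write $\Lambda_U=\pi^{-1}(U)$. Cohomology of a subset of $F$ with coefficients in $\E$ refers to the sheaf-theoretic restriction. Its sections over a compact set are thus germs on neighborhoods in $F$.

\emph{Step 1: the cohomology of $\Lambda$.} Fix $x\in K$. Choose sections $s_0,\dots,s_m$ of a very ample line bundle with no common zero on $\Lambda_x$. They have none on $\Lambda_V$, for some compact neighborhood $V$ of $x$. Cover $\Lambda_V$ by the closed sets
\[
Z_i=\{z\in\Lambda_V:|s_i(z)|\ge|s_j(z)|\text{ for all }j\},
\]
and put $T=Z_0\cap\dots\cap Z_m$. For every sheaf $\mathcal S$ on $F$ we have the resolution
\begin{equation}\label{eq:MV}
0\to\mathcal S|_{\Lambda_V}\to\bigoplus_i\mathcal S|_{Z_i}\to\bigoplus_{i<j}\mathcal S|_{Z_i\cap Z_j}\to\dots\to\mathcal S|_T\to0 .
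\end{equation}
Let $y\in V$, and let $J$ be a non-empty set of indices. In the affine variety $\{s_i\ne0,\ i\in J\}$, the compact set $\Lambda_y\cap\bigcap_{i\in J}Z_i$ is defined by algebraic equations and the inequalities $|s_j/s_i|\le1$, for $i\in J$ and all $j$. It is therefore holomorphically convex, and $\E$ has no higher cohomology on it.

By proper base change, \eqref{eq:MV} computes $R\pi_*(\E|_\Lambda)$ over $V$. Thus $R^q\pi_*(\E|_\Lambda)=0$ for $q>m$. Writing $\RR=R^m\pi_*(\E|_\Lambda)$, we also obtain a surjection
\begin{equation}\label{eq:onto}
\pi_*(\E|_T)\to\RR|_V .
\end{equation}
Sheaf cohomology on $K$ vanishes above degree $d$. So the Leray spectral sequence gives
\begin{equation}\label{eq:vanish}
H^j(\Lambda,\E)=0\quad(j>m+d),\qquad H^{m+d}(\Lambda,\E)=H^d(K,\RR).
\end{equation}

\emph{Step 2: duality.} Let $0\le i\le c-d-1$ and $j=n-i$, so that $j>m+d$. Let $\mathcal A^i$ be the Fr\'echet space of smooth $E$-valued $(0,i)$-forms on $\Omega$. Its dual is the space $\mathcal D^j$ of compactly supported $E^*$-valued $(n,j)$-currents, and the complex $\mathcal D^*$ computes $H_c^*(\Omega,\E)$.

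By \eqref{eq:vanish}, the map $H_c^{j+1}(\Omega,\E)\to H^{j+1}(F,\E)$ is injective. Hence $\dbar\mathcal D^j$ consists exactly of the closed currents in $\mathcal D^{j+1}$ that annihilate all closed forms defined on $F$. This subspace is weak-$*$ closed. By the closed range theorem, $\dbar\mathcal A^{i-1}$ is closed. By Hahn--Banach, a class in $H^i(\Omega,E)$ is zero as soon as it pairs trivially with $H^j_c(\Omega,\E)$.

Now use the exact sequence
\[
H^{j-1}(\Lambda,\E)\to H_c^j(\Omega,\E)\to H^j(F,\E)\to0
\]
and Serre duality on $F$. They show that $H^i(F,E)\to H^i(\Omega,E)$ is injective. They also show that a class $\theta\in H^i(\Omega,E)$ is in the image if it annihilates the image of $H^{j-1}(\Lambda,\E)$. For $i<c-d-1$ that group is zero, and we are done.

\emph{Step 3: the residue.} It remains to treat $i=c-d-1$, when $K$ is a manifold and $d\ge1$. By \eqref{eq:vanish}, the class $\theta$ defines a functional $\lambda$ on $H^d(K,\RR)$. We must prove that $\lambda=0$.

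A section of $\RR$ over an oriented open ball $U\subset K$ defines a map $\C_U\to\RR$, where $\C_U$ is the constant sheaf extended by zero. The orientation class in $H^d_c(U,\C)$ then maps to a class in $H^d(K,\RR)$, which is unchanged when $U$ is shrunk. These classes span $H^d(K,\RR)$. Indeed, $\RR$ is a quotient of a direct sum of sheaves $\C_U$, and $H^d(K,\,\cdot\,)$ is right exact and commutes with direct sums.

Take $V$ in Step 1 to be a closed coordinate ball. Put $A=\{s_0\cdots s_m\ne0\}$ and $T_y=T\cap\Lambda_y$. Let $y$ be an interior point of $V$, and let $f$ be a section of $\E$ on an open set $N\supset T_y$. By \eqref{eq:onto}, $f$ defines a germ of $\RR$ at $y$, hence a class as above. Let $\lambda_y(f)$ be the value of $\lambda$ on this class. As \eqref{eq:onto} is onto, it suffices to prove $\lambda_y(f)=0$. We need two properties.
\begin{enumerate}
\item[(a)] If $f\in\E(A)$, then $\lambda_y(f)$ is independent of $y$.
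\item[(b)] For fixed $y$ and $N$, the functional $\lambda_y$ is continuous on $\E(N)$.
\end{enumerate}
Property (a) holds because $f$ then defines a section of $\RR$ over the whole interior of $V$.

For (b), choose a ball $U\ni y$ with $T\cap\Lambda_U\subset N$. Let $\zeta$ be the image of the orientation class under
\begin{multline*}
H^d_c(U,\C)\to H_c^d(T\cap\Lambda_U,\C_N)\to H_c^{d+m}(\Lambda_U,\C_N)\\
\to H^{d+m}(\Lambda,\C_N)\to H_c^{d+m+1}(N\cap\Omega,\C).
\end{multline*}
The second arrow comes from \eqref{eq:MV}, and the last is the coboundary of the pair $(F,\Lambda)$. Represent $\zeta$ by a closed form with compact support in $N\cap\Omega$. A section $f\in\E(N)$ is a sheaf map $\C_N\to\E$, and the last three arrows are natural in the sheaf. Therefore
\[
\lambda_y(f)=\pm\int_{N\cap\Omega}\theta\wedge f\wedge\zeta,
\]
where $\zeta$ does not depend on $f$. This proves (b).

Since $d\geq1$, there is another interior point $y'\ne y$ of $V$. The compact sets $T_y$ and $T_{y'}$ are disjoint. Their union is cut out of $(\Lambda_y\cup\Lambda_{y'})\cap A$ by the inequalities $|s_a/s_b|\le1$, so it is holomorphically convex in the affine variety $A$. By the Oka--Weil theorem there are $f_\nu\in\E(A)$ converging uniformly to $f$ on a neighborhood of $T_y$, and to $0$ on a neighborhood of $T_{y'}$. By (a) and (b),
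\[
\lambda_y(f)=\lim\lambda_y(f_\nu)=\lim\lambda_{y'}(f_\nu)=0 .\qedhere
\]
\end{proof}

\subsection{Line bundles, deformations and meromorphic functions}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Theorem~\ref{thm:F} applies by (K1). In the spectral sequence
\[
H^p(\Gamma,H^{q'}(\Omega,E))\Rightarrow H^{p+q'}(\W,E),
\]
the only row with $q'<k$ that can be non-zero is $q'=q$. This gives (i).

If $k\ge1$, then $\OO(\Omega)=\C$, so $\Omega$ is connected. Moreover $\Omega$ has no non-zero holomorphic $1$-form, since $F$ has none. Thus $\W$ has no non-constant holomorphic map to a compact Riemann surface of positive genus. Maps to non-compact Riemann surfaces are constant by compactness. This proves (ii).

Let $k\ge2$, so that $c\ge d+2$ and $H^1(\Omega,\OO)=0$. The \v Cech cohomology of $\Lambda$ vanishes above degree $2(n-c)+d$. By duality, $H_j(F,\Omega;\Z)=0$ for $j<2c-d$, and in particular for $j\le3$. Hence $H^2(\Omega,\Z)=H^2(F,\Z)=\Pic(F)$. The exponential sequence now gives $\Pic(\Omega)=\Pic(F)$. Since also $\OO^*(\Omega)=\C^*$, the sequence in (iii) is the exact sequence of low-degree terms for $\OO^*$ and the covering $\Omega\to\W$. Every line bundle on $F$ is equivariant for the universal cover of $G$, which gives the assertion about the last map.

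The formula for $H^1(\W,T\W)$ follows from (i), because $TF$ has no higher cohomology. A meromorphic function on $\Omega$ is a ratio of two sections of the line bundle of its polar divisor. The bundle and both sections extend to $F$, so the function is rational. A rational function is invariant under $\rho(\Gamma)$ exactly when it is invariant under the Zariski closure. This proves (iii).

Finally, $k=c-1$ both for free groups and for surface groups. The last assertion follows from \eqref{eq:codim}.
\end{proof}

\section{Examples and complements}\label{sec:ex}

\subsection{A twisted representation in $\SL_3\C$}\label{sec:sl3}
Goldman--Kapovich--Leeb \cite{GKL} constructed surface groups in $\SU(2,1)$ by joining real and complex Fuchsian pieces along short geodesics. We join such pieces along two geodesics, using a different conjugate of $\SU(2,1)$ at each.

\begin{prop}\label{prop:example}
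For $S$ of genus three there is a $B$-Anosov representation $\rho:\pi_1S\to\SL_3\C$ with $\tau_{\alpha_1}\ne0$.
\end{prop}

We use the theory of Morse quasigeodesics in the symmetric space $\mathbb X=\SL_3\C/\SU(3)$, for which see \cite{KLP14}. Their data consist of a closed cone of regular directions and some constants. We need two facts.
\begin{enumerate}
\item[(M1)] Given Morse data and a slightly larger cone, there is a scale with the following property. A path that is Morse for the given data on all subintervals of that length is globally Morse, for the larger cone and with uniform constants \cite[Theorem 7.18]{KLP14}.
\item[(M2)] An action whose orbit map sends geodesics to uniformly Morse quasigeodesics is $B$-Anosov. A Morse ray stays uniformly close to the Weyl chamber joining its origin to its limit flag. Thus the flag determined by its initial segment of length $R$ tends uniformly to the limit flag as $R\to\infty$, in the visual metric at the origin.
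\end{enumerate}

\begin{proof}
\emph{The model.} Let $o\in\mathbb X$ be the base point, and let $h(z)=2\operatorname{Re}(z_1\bar z_3)+|z_2|^2$. The orbit $\BB=\SU(h)o$ is a totally geodesic complex hyperbolic plane. All its geodesics are regular in $\mathbb X$, of direction $(1,0,-1)$.

Let $G_1\simeq\SL_2\R$ be the stabilizer of $e_2$ in $\SU(h)$, and let $G_2\simeq\PSL_2\R$ be the identity component of the group of real matrices in $\SU(h)$. The planes $H_i=G_io$ are a complex line and a real plane in $\BB$. They meet orthogonally along the axis $A$ of the group $a_s=\operatorname{diag}(e^s,1,e^{-s})$. The element
\[
u=\operatorname{diag}(i,1,-i)
\]
commutes with $a_s$ and fixes $A$ pointwise. It changes the sign of $h$ on $\langle e_1,e_3\rangle$, so it normalizes $G_1$. Therefore $H_1\subset\BB\cap u\BB$, and $G_1$ preserves both $\BB$ and $u\BB$.

\emph{The surface.} For small $\varepsilon>0$, choose cocompact surface groups $\Gamma_i<G_i$ of genus two in which $a=a_\varepsilon$ represents a non-separating simple closed geodesic. For $G_1$, this uses a lift to $\SL_2\R$, adjusted by a sign character so that this element has positive trace.

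Cut $\Gamma_i\backslash H_i$ along the geodesic to obtain a surface $\Sigma_i$. Choose a lift $\widetilde\Sigma_i\subset H_i$ adjacent to $A$, with stabilizer $\Gamma_i'$. Its boundary consists of the $\Gamma_i'$-orbits of $A$ and of $t_iA$, for some $t_i\in\Gamma_i$. Glue $\Sigma_2$ to $\Sigma_1$ by the identity on $A$ and by $t_1ut_2^{-1}:t_2A\to t_1A$. Each $\widetilde\Sigma_i$ lies on opposite sides of the oriented lines $A$ and $t_iA$. So the result $S$ is orientable, of genus three, with
\[
\Gamma=\pi_1S=\big\langle\,\Gamma_1'*_{\langle a\rangle}\Gamma_2',\ t\ \big|\ t(t_2at_2^{-1})t^{-1}=t_1at_1^{-1}\big\rangle .
\]
Define $\rho$ by the inclusions of the $\Gamma_i'$ and by $\rho(t)=t_1ut_2^{-1}$. There is an equivariant map $f:\widetilde S\to\mathbb X$ that is isometric on each piece.

Call the lifts of the two gluing curves \emph{walls}. The two pieces adjacent to a wall map into orthogonal half-planes in a translate of $\BB$. For the walls $A$, $t_1A$ and $tA$, these translates are respectively
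\begin{equation}\label{eq:balls}
\BB,\qquad t_1u\BB=u\BB,\qquad\rho(t)\BB=u\BB .
\end{equation}
More generally, the translate is $\BB$ for every wall in $\Gamma_1'A$, and it is $u\BB$ for every wall in $\Gamma_1't_1A$ and every wall of $t\widetilde\Sigma_2$.

\emph{The Anosov property.} By the collar lemma, distinct walls are more than $4R$ apart, where $R\to\infty$ as $\varepsilon\to0$. The map $f$ is $3$-bi-Lipschitz on the union of two adjacent pieces. To see this, take points $p,q$ in the two half-planes, with projections $p',q'$ to the common axis. By orthogonality, $p'$ is also the projection of $p$ to the other plane, and similarly for $q'$. Hence each of $d(p,p')$, $d(p',q')$ and $d(q',q)$ is at most $d(p,q)$.

So $f$ maps each geodesic of length at most $R$ to a uniform quasigeodesic in a translate of $\BB$. By the Morse lemma in $\BB$, these paths are Morse in $\mathbb X$ with data independent of $\varepsilon$. By (M1) and (M2), $\rho$ is $B$-Anosov for small $\varepsilon$. The cone in (M1) may be taken as close to the direction $(1,0,-1)$ as we wish.

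\emph{The twisting.} Let $p\in\widetilde S$, and let $\BB'$ be a translate of $\BB$. Call $(p,\BB')$ \emph{admissible} if $f$ maps the $R$-ball about $p$ into $\BB'$. The point $f(p)\in\BB'$ is a negative line for the Hermitian form of $\BB'$. Pairing with this line gives a linear form $\varphi_{p,\BB'}$ on $\C^3$, defined up to scale.

Seen from $f(p)$, the kernel of this form is at a fixed positive distance from the null sphere of $\BB'$ in $\PP^2$. By (M2), the limit curve in $\PP^2$ is arbitrarily close to that sphere when $\varepsilon$ is small. So the normalization $\varphi_{p,\BB'}(v)=1$ defines a lift $v$ of the limit curve to $\C^3-\{0\}$. Its homotopy class $[p,\BB']$ is equivariant, and is constant along paths of admissible pairs with $\BB'$ fixed.

Join a point $p_0\in A$ to $tp_0$ by a path that crosses $\widetilde\Sigma_1$ to the wall $t_1A$ and then crosses $t\widetilde\Sigma_2$. Choose it so that in $\Sigma_1$ it leaves the $R$-collar of the first boundary curve once, passes through a point $p$ outside both collars, and then enters the second collar. By \eqref{eq:balls}, $\BB$ is admissible up to $p$, and $u\BB$ is admissible from $p$ on. Thus
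\[
[p_0,\BB]=[p,\BB],\qquad t\cdot[p_0,\BB]=[tp_0,u\BB]=[p,u\BB].
\]
By \eqref{eq:cocycle}, $\pm\tau_{\alpha_1}(t)$ is the winding number of $\varphi_{p,u\BB}/\varphi_{p,\BB}$ along the limit curve.

Move $f(p)$ to $o$ by an element of $G_1$. The two forms become $z_1+z_3$ and $z_1-z_3$, up to scale. Parametrize the limit curve by the directions at $p$. Rays from $p$ map to geodesics of $H_1$ for time $R$, so by (M2) this curve is uniformly close to
\[
\partial H_1=\{[1:0:is]:s\in\R\cup\{\infty\}\}.
\]
On $\partial H_1$ the ratio is $(1+is)/(1-is)$, which winds once. Hence $\tau_{\alpha_1}(t)=\pm1$.
\end{proof}

\subsection{The other types}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Outside the listed types, $\iota$ is the identity. Then \eqref{eq:product} follows from Lemma~\ref{lem:antisym} and Theorem~\ref{thm:B}(iii).

Let $\rho$ be the representation of Proposition~\ref{prop:example}. A non-zero class in $H^1(S,\Z)$ has an infinite orbit under the mapping class group, and $\tau_{\alpha_1}$ is locally constant. Precomposing $\rho$ with automorphisms therefore gives infinitely many components of the Anosov locus.

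For each listed type we now find a root $\alpha\neq\iota\alpha$ and a representation that is Anosov for $\Theta=\{\alpha,\iota\alpha\}$, with $\tau_\alpha\ne0$. The Anosov condition means that the gap between the two largest logarithmic singular values in $V_\alpha$ grows linearly. Put $U=\C^3$, and let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the logarithmic singular values of $\rho(\gamma)$. Their sum is zero, and both of their gaps grow linearly. We compute $\tau_\alpha$ by \eqref{eq:cocycle}, which is additive under tensor products of limit lines.

\emph{Type $A_k$.} Take $V_\alpha=U\oplus\C^{k-2}$. The gap is at least $\min(\lambda_1-\lambda_2,\lambda_1)$. The limit line is that of $\rho$, so $\tau_\alpha=\tau_{\alpha_1}$.

\emph{Type $E_6$.} For the first factor of the maximal subgroup of type $A_2\times G_2$, one of the $27$-dimensional representations restricts to $\operatorname{Sym}^2U^*\oplus U^{\oplus7}$ \cite{Sla}. The gap is $-2\lambda_3-\lambda_1=\lambda_2-\lambda_3$. The limit line is the square of the limit line in $U^*$, so $\tau_\alpha=-2\tau_{\alpha_1}$.

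\emph{Type $D_{2k+1}$.} Let $\eta:\Gamma\to\SL_2\R$ lift the Fuchsian uniformization of $S$, and let $\mu$ be the larger logarithmic singular value of $\eta(\gamma)$. The metric of $S$ is $C^{1,1}$, with curvature bounded above by a negative constant independent of $\varepsilon$. By the Ahlfors--Schwarz lemma,
\[
\mu\ge b\,d(p,\gamma p)-O(1),
\]
with $b>0$ independent of $\varepsilon$. Taking the cone in (M1) narrow enough, and then $\varepsilon$ small, we also have $|\lambda_2|\le\frac b2d(p,\gamma p)+O(1)$. So $\mu-\lambda_2$ grows linearly.

Map $\Gamma$ to $\mathrm{Spin}_6\C\times\mathrm{Spin}_{4k-4}\C$, and hence to $\mathrm{Spin}_{4k+2}\C$. On the first factor use $\rho$ and $\SL_3\C<\SL_4\C=\mathrm{Spin}_6\C$. On the second use the sum of $2k-2$ copies of $\eta$. One half-spin representation restricts to
\[
V_\alpha=\big((U\oplus\C)\otimes S^+\big)\oplus\big((U^*\oplus\C)\otimes S^-\big).
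\]
Here $S^+$ has the simple top weight $(k-1)\mu$, followed by $(k-3)\mu$, and $S^-$ has top weight $(k-2)\mu$. The gap is at least
\[
\min(\lambda_1-\lambda_2,\ \lambda_1,\ 2\mu,\ \mu-\lambda_2),
\]
which grows linearly. The limit line is the tensor product of that of $\rho$ with a power of that of $\eta$. By Lemma~\ref{lem:antisym} the latter has no twisting, so $\tau_\alpha=\tau_{\alpha_1}$.

It remains to choose an ideal. Let $\omega$ be the sum of the fundamental weights of $\alpha$ and $\iota\alpha$, and let $\nu$ be a generic strictly dominant vector. Then
\[
I=\{w:\langle\omega,w\nu\rangle>0\}
\]
is a left $W_A$-invariant ideal, and it is balanced because $w_0\omega=-\omega$. The set of simple roots $\beta$ with $s_\beta I\ne I$ is non-empty, $\iota$-invariant, and contained in $\{\alpha,\iota\alpha\}$. So it contains $\alpha$. By Theorem~\ref{thm:B}(iii), formula \eqref{eq:product} fails for the corresponding domain in $G/B$.
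\end{proof}

\end{document}
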